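# Homogeneous Hilbert modules on the symmetrized bidisc: classification, Einstein metrics and Wallach sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the homogeneous analytic Hilbert modules on the symmetrized bidisc and prove that none of them has Kähler–Einstein curvature. The latter was known for the weighted Bergman modules. We also determine the Wallach sets of the weighted Bergman kernels. In particular, the $\nu$-th power of the Bergman kernel, $\nu>0$, is positive semidefinite exactly when $\nu\ge 1/10$.

## 1. Introduction

Let $\mathbb G=\{(z_1+z_2,z_1z_2):z\in\mathbb D^2\}$, with coordinates $u_1,u_2$. We identify functions on $\mathbb G$ with symmetric functions on $\mathbb D^2$. The automorphisms of $\mathbb G$ are the Möbius maps of $\mathbb D$, acting diagonally [JP].

A *kernel* is a positive semidefinite sesqui-holomorphic function $K$ on $\mathbb G\times\mathbb G$ that is positive on the diagonal. Put $\omega_K=i\partial\bar\partial\log K$. The kernels $K$ and $f(z)K(z,w)\overline{f(w)}$, with $f$ holomorphic and zero-free, are *equivalent*. A kernel is *quasi-invariant* if it is equivalent to its pull-back by every automorphism. Since $\mathbb G$ is simply connected, this means that $\omega_K$ is invariant. We call $K$ *nondegenerate* if $\partial_{u_1}\bar\partial_{u_1}\log K>0$ at the origin.

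The Hilbert space of $K$ is an *analytic Hilbert module* if the polynomials form a dense subspace and $u_1,u_2$ are multipliers. Then $K$ is nondegenerate. Such a module is homogeneous exactly when $K$ is quasi-invariant, and two such modules are unitarily equivalent exactly when their kernels are equivalent [B+, §1 and Theorem 2.1].

### Previous results

Biswas, Deb, Hazra, Keshari and Misra [B+] show that a quasi-invariant kernel is determined by its cocycle and its values on a fundamental set. They ask which cocycles and which values occur. They study the weighted Bergman kernels

$$B^{(\lambda)}=\frac{(a_{11}a_{22})^{-\lambda}-(a_{12}a_{21})^{-\lambda}}{2(z_1-z_2)(\bar w_1-\bar w_2)},\qquad a_{ij}=1-z_i\bar w_j,\quad\lambda>0,$$

and prove that no $\omega_{B^{(\lambda)}}$ is Einstein. The Bergman case $\lambda=2$ is due to Cho and Yuan [CY].

Let $\mathcal W(\lambda)$ be the set of $\nu>0$ for which $(B^{(\lambda)})^\nu$ is a kernel. Let $\mathcal W_a(\lambda)$ be the subset for which it defines an analytic Hilbert module. By [B+], $\mathcal W(\lambda)=\mathbb N$ for $\lambda>2$, $\mathcal W(1)=(0,\infty)$, and $\mathcal W_a(1)\supset[1,\infty)$. The remaining cases are posed there as open problems.

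Das and Hazra decompose the associated Möbius representations into discrete series [DH1]. They also construct further families on the bidisc and show that one of them contains no Einstein metric [DH2]. A theorem of Salis [S] implies that the complete Kähler–Einstein (Cheng–Yau) metric of $\mathbb G$ does not come from a kernel of finite rank. In infinite rank there is no such general obstruction: suitable multiples of the Cheng–Yau metrics of several nonhomogeneous domains do come from kernels [LZ, CLM].

### New results

Using principal logarithms of the $a_{ij}$, put

$$\Pi=a_{11}a_{12}a_{21}a_{22},\qquad x=\tfrac12(\log a_{12}+\log a_{21}-\log a_{11}-\log a_{22}).$$

Then

$$2\sinh x=(z_1-z_2)(\bar w_1-\bar w_2)\,\Pi^{-1/2}.\tag{1}$$

The function $x$ is Möbius invariant, because $e^{2x}$ is a cross-ratio. Moving $w_2$ to $0$ shows that $|\operatorname{Im}x|<\pi/2$. We use the Legendre functions

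$$\mathsf Q_h(x)=Q_{h-1}(\coth x)=\int_0^\infty\Big(\frac{\sinh x}{\cosh x+\cosh\eta}\Big)^h d\eta.\tag{2}$$

For $\alpha>0$ and a sequence $b=(b_m)_{m\ge0}$, define

$$K_{\alpha,b}=\Pi^{-\alpha/2}\sum_{m\ge0}b_m\frac{\mathsf Q_{\alpha+2m}(x)}{\sinh^\alpha x},\qquad W_{m,N}=b_m\,\Gamma(N+2m+2\alpha)\,(N-2m)!\,.$$

The $m$-th quotient is even and holomorphic for $|\operatorname{Im}x|<\pi/2$, and vanishes to order exactly $2m$ at $0$.

**Theorem A.**

(a) Up to equivalence, the nondegenerate quasi-invariant kernels are exactly the $K_{\alpha,b}$ with $\alpha>0$, $b_0=1$, $b_m\ge0$ and $\limsup b_m^{1/m}\le1$. Different parameters give inequivalent kernels.

(b) Such a $K_{\alpha,b}$ defines an analytic Hilbert module if and only if all $b_m>0$ and

$$\sup_{N,j\ge1}\Big(\sum_{m<j}W_{m,N}\Big)\Big(\sum_{j\le k\le (N+1)/2}\frac{k^2}{W_{k,N+1}}\Big)<\infty,\tag{3}$$

where $j\le(N+1)/2$. Every homogeneous analytic Hilbert module is unitarily equivalent to exactly one of these.

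(c) Condition (3) holds if $b_m\asymp(m+1)^\beta$ for some $\beta>-1$.

Thus the cocycle of such a kernel is always a power of the Jacobian, up to a coboundary and unimodular constants. Up to equivalence, the possible values on the fundamental set $\{(r,0)\}$ are $(2/r^2)^\alpha\sum b_mQ_{\alpha+2m-1}(2/r^2-1)$.

**Theorem B.** Let $K$ be a kernel on $\mathbb G$ such that $\omega_K$ is a Kähler metric that is either invariant or complete. Then $\omega_K$ is not Einstein. In particular, no homogeneous analytic Hilbert module has Kähler–Einstein curvature. Moreover, no multiple of the Cheng–Yau metric of $\mathbb G$ admits a local Kähler immersion into $\mathbb P(\ell^2)$.

For the last theorem put $\alpha=(\lambda+1)\nu$. Define rational functions $c_m(\lambda,\nu)$ recursively by the power series identity

$${}_2F_1\big(\tfrac{1+\lambda}2,\tfrac{1-\lambda}2;\tfrac32;-y\big)^\nu=\sum_{m\ge0}c_m\,y^m\,{}_2F_1\big(\tfrac\alpha2+m,\tfrac\alpha2+m;\alpha+2m+\tfrac12;-y\big).\tag{4}$$

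**Theorem C.**

(a) If $0<\lambda<1$, then $\mathcal W(\lambda)=[\nu_*,\infty)$ and $\mathcal W_a(\lambda)=(\nu_*,\infty)$, where
$$\nu_*=\frac{1-\lambda}{(1+\lambda)(1+2\lambda)}.$$

(b) $\mathcal W_a(1)=(0,\infty)$.

(c) $\mathcal W(2)=\mathcal W_a(2)=[1/10,\infty)$.

(d) Let $1<\lambda<2$. For each even $m\ge2$, the function $c_m(\lambda,\cdot)$ has exactly one positive zero $\nu_m$. These zeros lie below $1/(4\lambda)$ and tend to $0$. With $\nu_*=\max\nu_m$, we have $\mathcal W(\lambda)=[\nu_*,\infty)$ and $\mathcal W_a(\lambda)=(\nu_*,\infty)$.

In (d) we do not identify which $m$ attains the maximum.

The $\mathsf Q_h$ are the $SL_2$ conformal blocks. The beta integral in Lemma 2 is the holographic transform of Kobayashi and Pevzner [KP]. Lemma 3 adapts the Lorentzian inversion formula of Caron-Huot [CH]; see [Ma] for one dimension. We prove the versions we need.

## 2. Proof of Theorem A

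**Lemma 1.** A nondegenerate quasi-invariant kernel is equivalent to $\Pi^{-\alpha/2}F(x)$, where $\alpha>0$ and

$$F(x)=(1-q)^\alpha\kappa(q),\qquad q=\tanh^2(x/2),$$

with $\kappa$ holomorphic in $\mathbb D$ and $\kappa(0)=1$.

*Proof.* The zero set of $K(\cdot,0)$ is rotation invariant. If it contained $z$, then $\zeta\mapsto K(\zeta z,0)$ would vanish on the unit circle, hence at $0$. So $K(\cdot,0)$ is zero-free, and we may normalize $K(\cdot,0)=1$.

Now $K$ is rotation invariant. Near the origin, $L=\log K$ therefore contains only terms of equal degree in $z$ and $\bar w$. The first is $\frac\alpha2(z_1+z_2)(\bar w_1+\bar w_2)$, with $\alpha>0$.

The complexified Möbius action is generated by the rotations, by $Y=\sum_j(\partial_{\bar w_j}-z_j^2\partial_{z_j})$, and by the field obtained from $Y$ by exchanging $z$ and $\bar w$. By quasi-invariance, $YL$ is a function of $z$ plus a function of $\bar w$. Setting $w=0$, and then $z=0$, gives $YL=\alpha(z_1+z_2)$. Also $Y\log a_{ij}=-z_i$. Hence $Y$ annihilates $\Pi^{\alpha/2}K$. So do the other generators, and $\Pi^{\alpha/2}K$ is invariant.

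For $z=(\zeta,-\zeta)$ and $w=(\zeta',-\zeta')$ we have $q=(\zeta\bar\zeta')^2$ and $\Pi=(1-q)^2$. By rotation invariance and symmetry, $K=\kappa(q)$ there. Every orbit meets this slice. So the asserted formula holds for $z=w$, and then everywhere by polarization. ∎

Every even holomorphic $F$ on the strip $|\operatorname{Im}x|<\pi/2$ has a unique formal expansion $F=\sum b_m\mathsf Q_{\alpha+2m}/\sinh^\alpha x$ at $0$.

Put $\sigma=(z_1+z_2)/2$, $\delta=(z_1-z_2)/2$ and $n_m=\alpha+2m-\frac12$. Define polynomials $f_{m,N}$ by

$$\sum_{N\ge2m}f_{m,N}(z)\,p^N=e^{p\sigma}(p\delta/2)^{1/2-\alpha}I_{n_m}(p\delta),\tag{5}$$

where $I_n$ is the modified Bessel function. The polynomial $f_{m,N}$ vanishes to order exactly $2m$ on $\delta=0$. So the $f_{m,N}$ with $2m\le N$ form a basis of the symmetric homogeneous polynomials of degree $N$.

**Lemma 2.** The part of $\Pi^{-\alpha/2}F(x)$ of bidegree $(N,N)$ is

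$$\pi2^{1-3\alpha}\sum_{2m\le N}W_{m,N}\,f_{m,N}(z)\overline{f_{m,N}(w)}.$$

Consequently $\Pi^{-\alpha/2}F(x)$ is positive semidefinite if and only if all $b_m\ge0$, and it then equals $K_{\alpha,b}$.

*Proof.* Fix $m$ and put $h=\alpha+2m$. Let $d\mu=(t(1-t))^{h-1}dt/\mathrm B(h,h)$ on $[0,1]$, let $z_t=tz_1+(1-t)z_2$, and let $e_j(z)=\int z_t^j\,d\mu$. Poisson's integral for $I_n$ gives

$$f_{m,2m+j}=\frac{(\delta/2)^{2m}e_j}{j!\,\Gamma(h+\frac12)}.$$

The binomial series and the identity $\int(ta+(1-t)b)^{-2h}d\mu=(ab)^{-h}$ give

$$\sum_j\frac{(2h)_j}{j!}e_j(z)\overline{e_j(w)}=\int\big[(1-z_1\bar w_t)(1-z_2\bar w_t)\big]^{-h}d\mu=\frac{2^{1-h}}{\mathrm B(h,h)}\,\Pi^{-h/2}\frac{\mathsf Q_h(x)}{\sinh^hx}.$$

For the last equality it suffices to take $z,w$ real. With $t/(1-t)=e^\eta$, the bracket then equals $2t(1-t)\Pi^{1/2}(\cosh x+\cosh(\eta-\eta_0))$ for some real $\eta_0$.

Now (1) and the duplication formula for $\Gamma$ give the stated expression. A rotation invariant sesqui-holomorphic function is the sum of its parts of bidegree $(N,N)$, and it is positive semidefinite exactly when they all are. This proves the remaining assertions. ∎

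**Part (a).** For $x>0$, formula (2) gives $\mathsf Q_{\alpha+2m}\le\tanh^{2m}(x/2)\,\mathsf Q_\alpha$ and $\mathsf Q_h^{1/h}\to\tanh(x/2)$ as $h\to\infty$. So for $b_m\ge0$ the series $K_{\alpha,b}$ converges on the diagonal exactly when $\limsup b_m^{1/m}\le1$. By Cauchy–Schwarz it then converges locally uniformly everywhere. It is quasi-invariant, since $\Pi^{-\alpha/2}$ is quasi-invariant and $x$ is invariant.

Lemmas 1 and 2 give the converse. Finally, $K_{\alpha,b}(\cdot,0)$ is constant, so two equivalent kernels of this form are proportional. This determines $\alpha$ and then $b$.

**Part (b).** By Lemma 2, the nonzero functions $W_{m,N}^{1/2}f_{m,N}$ form an orthonormal basis, up to a common constant. So the space contains all polynomials exactly when all $b_m>0$, and they are then dense.

The Bessel recurrences give $yI_n'(y)=nI_n(y)+2\sum_{k\ge1}(n+2k)I_{n+2k}(y)$. Applying $p\,\partial_p$ to (5), we obtain

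$$\sigma f_{m,N}=(N+1-2m)f_{m,N+1}-2\sum_{m<k\le(N+1)/2}n_kf_{k,N+1}.$$

In the orthonormal bases, the first term is diagonal, with bounded entries $\big((N+1-2m)/(N+2m+2\alpha)\big)^{1/2}$. The second has entries $-2n_kW_{k,N+1}^{-1/2}W_{m,N}^{1/2}$ for $m<k$.

We use the discrete form of Muckenhoupt's Hardy inequality [Mu]: the squared norm of a matrix $(r_ks_m1_{m<k})$ lies between $H$ and $4H$, where

$$H=\sup_j\Big(\sum_{m<j}s_m^2\Big)\Big(\sum_{k\ge j}r_k^2\Big).$$

Hence $u_1=2\sigma$ is a multiplier if and only if (3) holds.

Multiplier norms are Möbius invariant. So if $u_1$ is a multiplier, so is $\varphi(z_1)+\varphi(z_2)$ for every Möbius map $\varphi$. Averaging over rotations shows that its quadratic part is a multiplier too. Hence so are $z_1^2+z_2^2=u_1^2-2u_2$ and $u_2$.

Finally, take any homogeneous analytic Hilbert module. The space of the equivalent kernel $K_{\alpha,b}$ has the same multipliers and contains $1$. It therefore contains all polynomials and is an analytic Hilbert module.

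**Part (c).** Put $\rho_{m,N}=W_{m,N}/b_m$. Then $\rho_{k,N+1}\ge N^2\rho_{k-1,N}$ and $\rho_{i+1,N}/\rho_{i,N}\ge(1+2i/N)^2\ge e^{2i/N}$. Hence

$$\rho_{k,N+1}/\rho_{m,N}\ge e^{-3}N^2e^{(k^2-m^2)/N}\qquad(m<k).$$

The product in (3) is therefore at most a constant times

$$N^{-2}\sum_{m<j\le k}\Big(\frac{m+1}k\Big)^\beta k^2e^{-(k^2-m^2)/N}.$$

This decreases with $\beta$, so assume $-1<\beta\le0$. For $1\le j\le N$, Chebyshev's sum inequality and comparison with an integral give, respectively,

$$\sum_{m<j}(m+1)^\beta e^{-(j^2-m^2)/N}\lesssim j^\beta\min(j,N/j),$$

$$\sum_{k\ge j}k^{2-\beta}e^{-(k^2-j^2)/N}\lesssim N\max(j,\sqrt N)^{1-\beta}.$$

The product of these bounds is at most $N^2$. ∎

## 3. Proof of Theorem B

Since $\mathbb G$ carries nonconstant bounded holomorphic functions, a complete Kähler–Einstein metric on it has negative Einstein constant. It is then unique up to scale, hence invariant. Both facts follow from Yau's Schwarz lemmas [Y].

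By Calabi's extension theorem [C], a local Kähler immersion of such a metric into $\mathbb P(\ell^2)$ extends to the simply connected domain $\mathbb G$. It lifts to $\ell^2\setminus\{0\}$ because $\mathbb G$ is Stein and contractible, and so it produces a kernel.

It therefore suffices to assume that $\omega_K$ is invariant and Einstein, and to reach a contradiction.

**The differential equation.** Write $K$ as in Lemma 1. On the diagonal $z=w$ put $r=\tanh(x/2)$, $q=r^2$, and

$$V=\tfrac3\alpha\log\kappa(q),\qquad U=\tfrac3\alpha\log\big(F(x)\sinh^\alpha x\big)=3\log(2r)+V,$$

$$P=U_x\sinh x=3+2qV'(q).$$

By (1), $U$ is a potential for $\frac3\alpha\omega_K$ where $z_1\ne z_2$.

At a point $(\zeta,0)$ with $0<\zeta<1$ we have $e^{-2x}=1-\zeta^2$. In the frame $((1-\zeta^2)\partial_{z_1},\partial_{z_2})$,

$$\partial x=\tfrac\zeta2(1,-1),\qquad\partial\bar\partial x=\tfrac12\begin{pmatrix}1&-e^{-2x}\\-e^{-2x}&1\end{pmatrix}.$$

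So $\partial\bar\partial U$ has eigenvalues $e^{-x}P$ and $e^{-x}P_x$. The same computation shows that a pluriharmonic function of $x$ alone is constant. By Möbius invariance,

$$|z_1-z_2|^4\det(U_{z_i\bar z_j})=4PP_x\sinh^2x=\frac{8r^3(P^2)'}{1-q},$$

where primes denote $d/dq$.

The Einstein condition therefore says that this expression is a constant multiple of $e^{cU}$ for some $c$. Positivity of the metric gives $V'(0)>0$, so letting $r\to0$ forces $c=1$. Thus

$$(P^2)'=\gamma(1-q)e^V,\qquad P=3+2qV',\qquad V(0)=0,\tag{6}$$

with $\gamma=12V'(0)>0$. By analyticity, (6) holds on the largest interval about $0$ in $(-1,1)$ on which $\kappa>0$. This interval contains $[0,1)$.

**Positive $q$ forces $\gamma\ge24$.** On $[0,1)$ we have $P\ge3$, so $(qV')'\le\frac\gamma{12}e^V$. Suppose $\gamma<24$ and choose $a$ with $\gamma/24<a<1$.

The function $V_1=-2\log(1-aq)$ satisfies $(qV_1')'=2ae^{V_1}$, and $V<V_1$ for small $q>0$. Integrating twice shows that there is no first point in $(0,1)$ where $V=V_1$. So $V$ is bounded above. This contradicts

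$$(2r)^\alpha\kappa(q)\ge b_0\mathsf Q_\alpha(x)\to\infty\qquad(x\to\infty).$$

**Negative $q$ forces $\gamma<24$.** Put $q=-t$ and $Z=3-P$, and let dots denote $d/dt$. Let $[0,t_1)\subset[0,1)$ be the maximal interval on which $\kappa>0$ and $P>0$. There

$$2P\dot Z=\gamma(1+t)e^V,\qquad 2t\dot V=-Z.$$

So $Z$ increases, $0\le Z<3$, and $V$ is bounded. If $t_1<1$, then $\kappa(-t_1)>0$, so $P$ is analytic at $t_1$, and the first equation forbids $P=0$ there. Hence $t_1=1$.

Let $J=2tP\dot Z=\gamma t(1+t)e^V$. Then $t\dot J/J\ge1-Z/2$, that is, $\dot J\ge P(P-1)\dot Z$. Integrating,

$$J\ge\int_P^3(p^2-p)\,dp=\tfrac16ZR,\qquad R=2P^2+3P+9.$$

Thus $1/t\le12P\dot Z/(ZR)$. Since $R-12P=Z(3-2P)$ and $R+12(3-2P)=Z(15-2P)\ge0$, we get

$$\frac d{dt}\log\frac Zt\ge\frac{3-2P}R\,\dot Z\ge-\frac{\dot Z}{12}.$$

As $\dot Z(0)=\gamma/6$, it follows that $Z/t\ge(\gamma/6)e^{-1/4}$. Letting $t\to1$ gives $\gamma\le18e^{1/4}<24$, a contradiction. ∎

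## 4. The coefficients of $(B^{(\lambda)})^\nu$

Let $0<\lambda\le2$, $\alpha=(\lambda+1)\nu$ and $\tau=\lambda\nu$. By (1),

$$2B^{(\lambda)}=\Pi^{-(\lambda+1)/2}\,\frac{\sinh\lambda x}{\sinh x}.$$

So the coefficients $b_m$ of $(2B^{(\lambda)})^\nu$ are defined by

$$g^\nu=\sum b_m\mathsf Q_{\alpha+2m},\qquad g(x)=\sinh^\lambda x\,\sinh\lambda x.$$

The function $\mathsf Q_h$ is a positive multiple of $\sinh^hx\;{}_2F_1(\frac h2,\frac h2;h+\frac12;-\sinh^2x)$. Hence $b_m$ is a positive multiple of the coefficient $c_m$ in (4). We have $c_0=1$ and

$$c_1=\frac{\alpha\big((2\lambda+1)\alpha+\lambda-1\big)}{6(2\alpha+1)}.\tag{7}$$

By the Schur product theorem, a multiplier for a kernel $K$ is a multiplier for $KK'$, for any kernel $K'$. Together with the proof of Theorem A(b), this gives

$$\mathcal W_a(\lambda)+\mathcal W(\lambda)\subset\mathcal W_a(\lambda).\tag{8}$$

From now on $h=\alpha+2m$, $n=h-\frac12$, $C=\cosh s$ and $S=\sinh s$, with $s>0$. We use the classical formula

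$$Q_{h-1}(t)=\int_{C>t}e^{-ns}(2C-2t)^{-1/2}ds\qquad(t>1),$$

and its continuation

$$e^{i\pi h/2}Q_{h-1}(iv)=\int_{S>v}e^{-ns}(2S-2v)^{-1/2}ds\qquad(v>0).$$

Accordingly, put

$$\mathcal I[D]=\int_1^\infty D(t)\,Q_{h-1}(t)\,dt=\frac1{\sqrt2}\int_0^\infty e^{-ns}\int_1^C\frac{D(t)\,dt}{\sqrt{C-t}}\,ds,$$

$$\mathcal J[D]=\int_0^\infty D(v)\,|Q_{h-1}(iv)|\,dv=\frac1{\sqrt2}\int_0^\infty e^{-ns}\int_0^S\frac{D(v)\,dv}{\sqrt{S-v}}\,ds.$$

In $\mathcal I$, functions of $x>0$ are regarded as functions of $t=\coth x$. In $\mathcal J$, functions of $\theta\in(\pi/2,\pi)$ are regarded as functions of $v=-\cot\theta$.

Continue $g^\nu$ to the half-plane $\operatorname{Re}x>0$. For $x>0$ write

$$\frac{g^\nu(x+i\pi)}{g^\nu(x)}=e^{\ell+i\psi},\qquad\Phi=1-e^\ell\cos\psi.$$

Explicitly, let $T=\coth\lambda x$, and let $\vartheta$ be the continuous argument of $\cos\pi\lambda+iT\sin\pi\lambda$ that equals $\pi\lambda$ at $T=1$. Then

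$$\ell=\nu\log|\cos\pi\lambda+iT\sin\pi\lambda|\ge0,\qquad\psi=\pi\tau+\nu\vartheta.$$

If $\lambda\in\{1,2\}$, then $\Phi=2\sin^2\pi\tau$. Otherwise $\vartheta$ moves monotonically from $\pi\lambda$ to $\pi\lfloor\lambda\rfloor+\pi/2$ as $T$ increases.

**Lemma 3.** If $\tau<1$ and $m\ge1$, then

$$\frac{\pi^2b_m}{2(2h-1)}=A_m-(-1)^m\tilde A_m,$$

where

$$A_m=\mathcal I[g^\nu\Phi],\qquad\tilde A_m=\sin(\pi\nu)\,\mathcal J\big[|g(i\theta)|^\nu1_{\theta>\pi/\lambda}\big].$$

In particular, $\tilde A_m=0$ for $\lambda\le1$.

*Proof.* By continuity in $\nu$, assume $2h\notin\mathbb Z$. Both $\mathsf Q_h$ and $\mathsf P(x)=P_{h-1}(\coth x)$ solve

$$y''=h(h-1)\,y/\sinh^2x.\tag{9}$$

Near $+\infty$, the functions $\mathsf P$ and $\mathsf Q_h-x\mathsf P$ are power series in $e^{-2x}$, and $\mathsf P\to1$. Hence

$$\mathsf P\mathsf Q_h'-\mathsf P'\mathsf Q_h=1,\qquad\mathsf Q_h(x-i\pi)=\mathsf Q_h(x)-i\pi\mathsf P(x).$$

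Near $0$ write $\mathsf P=\mathsf R+\text{const}\cdot\mathsf Q_h$, where $\mathsf R$ is $x^{1-h}$ times a real even power series.

Consider the residue of $\mathsf Q_{\alpha+2k}\mathsf R/\sinh^2x$ at $0$. For $k=m$ it is $1/(2h-1)$, by the Wronskian identity. For $k\ne m$ it is $0$, since by (9) the function is a multiple of the derivative of a single-valued Wronskian. So $g^\nu\mathsf R/\sinh^2x$ is a real odd Laurent series with residue $b_m/(2h-1)$.

Now integrate $g^\nu(x)\,\mathsf Q_h(x-i\pi)/\sinh^2x$ around the half-strip $\operatorname{Re}x>0$, $0<\operatorname{Im}x<\pi$, indented at $0$, and take real parts. Infinity contributes nothing because $\tau<1$. The integrand is bounded near $i\pi$ and $i\pi/\lambda$ when these points lie on the contour. The remaining contributions are as follows.

- The two horizontal sides give $A_m$, since $\operatorname{Re}\mathsf Q_h(x-i\pi)=\mathsf Q_h(x)$ for $x>0$.
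- The clockwise quarter circle at $0$ gives $-\pi^2b_m/(2(2h-1))$ in the limit. Indeed, $g^\nu\mathsf Q_h/\sinh^2x$ is bounded there, and odd powers of $x$ other than $x^{-1}$ have real integrals over the arc.
- On the side $x=i\theta$, the function $\mathsf Q_h(x-i\pi)$ is a real multiple of $e^{-i\pi h/2}$. The argument of $g^\nu$ is $\pi\alpha/2$ for $\theta<\pi/\lambda$, and $\pi\alpha/2+\pi\nu$ for $\theta>\pi/\lambda$. Only the second range contributes to the real part, and it gives $-(-1)^m\tilde A_m$.

The three contributions sum to zero. ∎

The function $g^\nu\Phi$ is bounded as $t\to\infty$. As $t\to1$ it is asymptotic to a positive multiple of $(t-1)^{-\tau}$. So the inner integral in $A_m$ is asymptotic to a positive multiple of $s^{1-2\tau}$ as $s\to0$. Watson's lemma gives

$$A_m\sim c\,m^{2\tau-2}\quad(m\to\infty),\qquad c>0.\tag{10}$$

If $\lambda<2$, the inner integral in $\tilde A_m$ vanishes near $s=0$, so $\tilde A_m$ decays exponentially. Then $b_m$ is asymptotic to a positive multiple of $m^{2\tau-1}$. By Theorem A,

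$$\text{for }\lambda<2\text{ and }\tau<1:\qquad\nu\in\mathcal W_a(\lambda)\iff b_m>0\text{ for all }m.\tag{11}$$

For $h'>h>1$, the ratio $\mathsf Q_{h'}/\mathsf Q_h$ is strictly increasing in $x>0$. Indeed, $\mathsf Q_{h'}'\mathsf Q_h-\mathsf Q_{h'}\mathsf Q_h'$ vanishes at $0$ and increases, by (9).

**Lemma 4.** Suppose $\lambda\notin\{1,2\}$, $\nu\le2$ and $\tau\le1/4$. There is $x_0\ge0$ such that $\Phi\le0$ on $(0,x_0)$ and $\Phi>0$ on $(x_0,\infty)$. Consequently, if $m\ge1$ and $A_m\ge0$, then $A_k>0$ for all $k>m$.

*Proof.* The derivative $\partial_T\Phi$ has the sign of $-\sin\chi$, where $\chi=\vartheta-\pi\lfloor\lambda\rfloor-\psi$. There are three cases.

- If $\lambda-\lfloor\lambda\rfloor\ge\frac12$, then $\psi\le2\pi\tau\le\pi/2$, so $0\le\chi<\pi$.
- If $\lambda-\lfloor\lambda\rfloor<\frac12$ and $\nu\le1$, then $\chi$ is nondecreasing in $T$ and lies in $(-\pi,\pi)$.
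- If $\nu>1$, then $\lambda<\frac14$ and $\chi=(1-\nu)\vartheta-\pi\tau\in(-\pi,0)$.

So $\Phi$ first increases and then decreases as $T$ grows, where either phase may be absent. It is positive at $T=1$, which corresponds to $x=\infty$. This gives $x_0$.

If $x_0=0$, every $A_k$ is positive. Otherwise the monotonicity of $\mathsf Q_{\alpha+2k}/\mathsf Q_h$ gives $A_k>(\mathsf Q_{\alpha+2k}/\mathsf Q_h)(x_0)\,A_m$. ∎

## 5. Proof of Theorem C

### The case $\lambda\le1$

Let $\lambda<1$. By (7), $b_1$ has the sign of $\nu-\nu_*$. For $\nu_*\le\nu\le2\nu_*$ we have $\nu<2$. We also have $\tau<1/4$, because $10\lambda^2-5\lambda+1>0$. Lemmas 3 and 4 then give $b_m>0$ for all $m\ge2$. Part (a) follows from Lemma 2, (11) and (8).

For $\lambda=1$ and $0<\nu<1$ we have $\Phi>0$, so all $b_m>0$. Part (b) follows from (11) and (8).

### The case $\lambda=2$

Here $g=2t/(t^2-1)^2$, $|g(i\theta)|=2v/(1+v^2)^2$ and $\Phi=2\sin^22\pi\nu$. Watson's lemma gives $\tilde A_m\sim c'm^{-\nu-3/2}$ with $c'>0$, while $A_m\sim c\,m^{4\nu-2}$. If $\nu<1/10$, it follows that $b_m<0$ for large even $m$.

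Now let $1/10\le\nu\le1/5$. Since $t/(t+1)^2$ decreases,

$$\int_1^C\frac{t^\nu(t^2-1)^{-2\nu}}{\sqrt{C-t}}\,dt\ge\mathrm B(1-2\nu,\tfrac12)\,\frac{C^\nu S^{1-4\nu}}{\sqrt{C+1}}.$$

Since $1+v^2\ge C^2v^2/S^2$ for $v\le S$,

$$\int_0^S\frac{v^\nu(1+v^2)^{-2\nu}}{\sqrt{S-v}}\,dv\le\mathrm B(1-3\nu,\tfrac12)\,S^{\nu+1/2}C^{-4\nu}.$$

The function $p\,\mathrm B(p,\frac12)$ increases, so the quotient of the two beta values is at least $(1-3\nu)/(1-2\nu)\ge2/3$. Moreover,

$$\Big(\frac CS\Big)^{5\nu}\Big(\frac S{C+1}\Big)^{1/2}\ge\frac1{\sqrt2},\qquad\frac{2\sin^22\pi\nu}{\sin\pi\nu}=8\sin\pi\nu\cos^2\pi\nu\ge\sqrt5.$$

The last expression is concave in $\sin\pi\nu$, so it suffices to check that bound at the two endpoints.

Hence $A_m\ge\frac{\sqrt{10}}3\tilde A_m$ for all $m\ge1$. As $\sqrt{10}>3$, all $b_m$ are positive and $b_m\asymp(m+1)^{4\nu-1}$. Theorem A and (8) prove (c).

### The case $1<\lambda<2$

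Here $b_1>0$ by (7). Let $m\ge2$, so that $h>4$. We use three elementary facts.

- $g\ge2^{\lambda-1}(t^2-1)^{-\lambda}$, because $2\sinh\lambda x\ge(2\sinh x)^\lambda$.
- $\ell\le\nu\log t$, because $T\le t$.
- $\psi$ lies between $2\pi\tau$ and $\pi\tau(1+\frac3{2\lambda})$, hence in $[\frac74\pi\tau,\frac52\pi\tau]$.

For a positive nonincreasing $D$ with $\mathcal I[D]<\infty$, let $\mathbb E_D$ denote expectation for the density proportional to $D(t)e^{-ns}(C-t)^{-1/2}$ on $\{1<t<C\}$. Rescaling the inner integral shows that the density of $s$ is $12(e^{-3s}-e^{-4s})$ times a nonincreasing function. So the expectation of an increasing function of $s$ is at most its integral against $12(e^{-3s}-e^{-4s})$. With $s_0=\frac12\log3$, this gives

$$\mathbb E_DC\le1.3,\qquad\mathbb E_Ds^2<0.6,\qquad\mathbb E_D(s-s_0)^+\le\frac4{9\sqrt3}-\frac1{12}<0.18.\tag{12}$$

**Step 1: $A_m>\tilde A_m$ for $1/4\le\tau\le1/2$.**

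Here $\cos\psi\le\cos\frac{7\pi}{16}$ and $e^\ell\le C^{1/2}$. By (12) with $D=g^\nu$,

$$A_m\ge\big(1-\sqrt{1.3}\cos\tfrac{7\pi}{16}\big)\mathcal I[g^\nu]>0.775\cdot2^{(\lambda-1)\nu}\,\mathcal I[(t^2-1)^{-\tau}].$$

The inner integral of $\mathcal I[(t^2-1)^{-\tau}]$ is at least $\mathrm B(\frac34,\frac12)S^{1-2\tau}(C+1)^{-1/2}$. That of $\mathcal J[1]$ is $2S^{1/2}$.

For the density proportional to $e^{-ns}S^{1/2}$, the means of $S$ and $C$ are at most their values at $n=7/2$. These are $8/(5\pi)<1$ and $56/(15\pi)<1.2$. The function $S^{1/2-2\tau}(C+1)^{-1/2}$ is jointly convex and nonincreasing in $S$ and $C$. Jensen's inequality gives

$$\frac{\mathcal I[(t^2-1)^{-\tau}]}{\mathcal J[1]}\ge\frac{\mathrm B(\frac34,\frac12)}{2\sqrt{2.2}}>0.8,$$

since $\mathrm B(\frac34,\frac12)>2.39$. Thus $A_m>0.62\cdot2^{(\lambda-1)\nu}\mathcal J[1]$.

On $[\pi/\lambda,\pi]$, the function $|g(i\theta)|=\sin^\lambda\theta\,|\sin\lambda\theta|$ is largest at $\theta_0=2\pi/(\lambda+1)\in(2\pi/3,\pi)$. There

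$$2^{1-\lambda}|g(i\theta_0)|=4\big(\tfrac12\sin\theta_0\big)^{2\pi/\theta_0}.$$

The right side decreases in $\theta_0$, because $\theta\cot\theta-\log(\frac12\sin\theta)$ decreases and is negative at $2\pi/3$. So it is at most $3\sqrt3/16<1/3$.

Finally, $\sin\pi\nu\le e^{-\pi^2(\nu-1/2)^2/2}$ gives

$$3^{-\nu}\sin\pi\nu\le3^{-1/2}e^{(\log3)^2/(2\pi^2)}<0.614.$$

Hence $\tilde A_m<0.614\cdot2^{(\lambda-1)\nu}\mathcal J[1]<A_m$.

By (11) and (8), $[1/(4\lambda),\infty)\subset\mathcal W_a(\lambda)$. By Theorem A(b), every $b_m$ is positive on this half-line.

**Step 2: if $\tau\le1/4$ and $A_m\ge0$, then $\partial_\nu(A_m/\nu)>0$.**

Recall that $h$ depends on $\nu$. Differentiation under the integral gives

$$\nu\,\partial_\nu A_m-A_m=\mathcal I\big[g^\nu(\Psi+\Phi X)\big],$$

where

$$\Psi=e^\ell\big((1-\ell)\cos\psi+\psi\sin\psi\big)-1,\qquad X=\nu\log g+\alpha\,\partial_h\log\mathsf Q_h.$$

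Write $X=X^+-X^-$. The function $X$ increases with $x$. So Lemma 4 and the hypothesis $A_m\ge0$ give $\mathcal I[g^\nu\Phi X^+]\ge0$. It remains to prove that $\mathcal I[g^\nu(\Psi-\Phi X^-)]>0$.

Take

$$D=g^\nu e^\ell=\sinh^\tau x\,(\sinh^2\lambda x+\sin^2\pi\lambda)^{\nu/2},$$

which decreases in $t$. We have $\partial_h\log\mathsf Q_h=-\mathbb E_D[s\mid t]$, $\alpha\le2\tau$ and $\nu\log g\ge-2\tau\log S$. By concavity, $s+\log S\le3(s-s_0)$. Hence

$$X^-\le\tfrac32\,\mathbb E_D[(s-s_0)^+\mid t],\qquad\text{so}\qquad\mathbb E_DX^-<0.27.$$

Let $\psi_1=\sup\psi$ and $d=1-\cos\psi_1$. Then $\frac52\pi\nu\le\psi_1\le\frac58\pi$ and $\psi\ge\frac45\psi_1$. In particular,

$$d\ge2\psi_1^2/\pi^2\ge12.5\,\nu^2,\qquad\Phi\le e^\ell d.$$

Put $\Psi_0=\psi\sin\psi+\cos\psi-1=(1-\cos\psi)(\psi\cot\frac\psi2-1)$. We claim that $\Psi_0\ge0.3\,d$.

- If $\psi\le\pi/2$, then $\Psi_0\ge(\frac\pi2-1)\frac{16}{25}d>0.3\,d$.
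- If $\pi/2\le\psi\le5\pi/8$, then $\Psi_0$ is at least its value at $5\pi/8$, which exceeds $0.43$, while $d<1.39$.

It follows that

$$\Psi=e^\ell\big(\Psi_0+1-e^{-\ell}-\ell\cos\psi\big)\ge e^\ell\big(0.3\,d-\ell^2/2\big).$$

Using $\ell\le\nu s$ and (12), we conclude that

$$\frac{\mathcal I[g^\nu(\Psi-\Phi X^-)]}{\mathcal I[D]}\ge0.3\,d-0.3\,\nu^2-0.27\,d\ge0.075\,\nu^2>0.$$

**Step 3: conclusion.**

Let $m\ge2$ be even and $0<\nu\le1/(4\lambda)$. The function $\tilde A_m/\nu$ is positive and decreasing in $\nu$, because $|g(i\theta)|\le1$, $n$ increases and $\sin(\pi\nu)/\nu$ decreases. By Step 2, $(A_m-\tilde A_m)/\nu$ therefore has positive derivative at each of its zeros.

This function is positive at $1/(4\lambda)$, by Step 1. It is negative for small $\nu$, since dominated convergence gives

$$\lim_{\nu\to0}\frac{A_m}\nu=-\int_1^\infty\log|\cos\pi\lambda+iT\sin\pi\lambda|\;Q_{2m-1}(t)\,dt<0.$$

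So $b_m$ has exactly one positive zero $\nu_m$, this zero lies below $1/(4\lambda)$, and $b_m$ has the sign of $\nu-\nu_m$.

For each fixed small $\nu$, we have $b_m>0$ for large $m$, by (10). Hence $\nu_m\to0$ and $\nu_*=\max\nu_m$ exists. No $\nu<\nu_*$ belongs to $\mathcal W(\lambda)$.

If $\nu_*\le\nu\le1/(4\lambda)$, then $A_2\ge\tilde A_2>0$. Lemmas 3 and 4 give $b_m>0$ for every odd $m\ge3$. Thus all $b_m$ are positive for $\nu>\nu_*$. At $\nu=\nu_*$ they are all nonnegative and at least one vanishes. Lemma 2 and (11) prove (d). ∎
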